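\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title[Trivial log tangent bundle: a short proof]{Manifolds with trivial
logarithmic tangent bundle: A short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

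\begin{abstract}
We give a short proof that a compact complex manifold with trivial
logarithmic tangent bundle is a bundle over a compact parallelizable
manifold, with a compactified semi-torus as fiber. The stronger statement
in Winkelmann's preprint of 2005, with a compactified $(\C^*)^l$ as fiber,
is false in general. We prove it under a numerical condition which is
necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}

The connected compact complex manifolds with trivial tangent bundle were
determined by Wang \cite{Wa}: they are the compact quotients of connected
complex Lie groups by discrete subgroups. The logarithmic version of this
problem concerns a compact complex manifold $\bar X$ with a normal crossings
divisor $D$ for which $T(-\log D)$ is trivial.

Winkelmann solved it for manifolds in class $\mathcal C$ in \cite{W2}. There
$X=\bar X\setminus D$ is a \emph{semi-torus}, i.e., an extension of a compact
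complex torus by some $(\C^*)^l$. Brion \cite{Br} found a short proof for
algebraic varieties. For non-K\"ahler manifolds with a commutative group
action, compare also Ishida \cite{I}.

The general case is the subject of the preprint \cite{W3}. Its Theorem~1
asserts that $\bar X$ is a flat bundle over a compact parallelizable manifold
whose fiber compactifies a central subgroup $(\C^*)^l$ of $\Aut(\bar X,D)^0$.
\emph{As stated, that theorem is false.} A Hopf surface is a counterexample
(example~\ref{ex-hopf}). The faulty step is the extension of the
$(\C^*)^l$-fibration from $X$ to $\bar X$. In the journal version \cite{W4}
the fiber is a compactified semi-torus instead.

We prove the semi-torus version in general. We also prove in general all the
assertions of \cite[Theorem~1]{W3} about the group and the open orbit $X$.
Finally, we determine exactly when the $(\C^*)^l$-fibration extends to
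$\bar X$. The theorem of the preprint is thus obtained in full for every pair
$(\bar X,D)$ for which it is true.

The proof rests on one local formula for the orbit map near $D$
(prop.~\ref{normal-form}). This formula gives the extension of the fibration,
the compactness of its base and the structure of its fiber. In \cite{W3}
these steps require, respectively, Hartogs' theorem on a Stein covering, a
metric argument combined with a study of commutator maps into tori, and the
main theorem of \cite{W2}. The flat connection comes from one integral
(prop.~\ref{average}), which replaces the structure theory of lattices from
\cite{W1}. Beyond elementary Lie theory we use only the two classical facts
stated in \S\ref{sec-log}. No result of \cite{W1,W2,W3,W4} is used.

Several ideas are borrowed. That residues force centrality is an idea of
\cite{W3}, and the final construction of $H$ and $\rho$ follows that paper.
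The local formula is a case of the usual normal form of a flat logarithmic
connection \cite{De}; a commutative version occurs in \cite{W2}. The use of a
normalizer goes back to Borel--Remmert \cite{BR} and Tits \cite{T}, and
appears in the logarithmic setting in \cite{Br}. The integral is the standard
averaging which compares de Rham cohomology with Lie algebra cohomology. For
the statement of \cite{W4} we rely on its abstract and on the summary in
\cite[\S3.1]{ABK}; our comparison of proofs refers to \cite{W3}.

\section{The main results}

The following notation is used throughout.
\begin{itemize}
\item $\bar X$ is a connected compact complex manifold and $D$ is a locally
s.n.c.\ divisor, i.e., $D$ is locally given by $z_1\cdots z_k=0$ in suitable
coordinates. We assume that $\Omega^1(\log D)$ is trivial.
\item $G$ is the identity component of $\{g\in\Aut(\bar X):g(D)=D\}$, and
$\Gamma$ is its isotropy group at a point $x\in X=\bar X\setminus D$.
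\item $A$ is the identity component of the center of $G$, and $K$ is the
maximal compact subgroup of $A$. Thus $A/K\simeq\R^l$ for some $l\ge0$.
\item $\fg$, $\fz$, $\fk$ are the Lie algebras of $G$, $A$, $K$.
\end{itemize}
Lie subgroups need not be closed and carry their own Lie group topology.
Connections are understood to be compatible with the structure group.

\begin{theorem}\label{thm1}
The group $G$ is transitive on $X$, and $\Gamma$ is discrete. Moreover:
\begin{enumerate}
\item $A$ is a semi-torus, and its isotropy group at a point lying on exactly
$k$ branches of $D$ is isomorphic to $(\C^*)^k$.
\item $B=G/A\Gamma$ is a compact parallelizable manifold. The projection
$X\to B$ extends to a $G$-equivariant, holomorphically locally trivial bundle
$\bar X\to B$ with structure group $A$, which has a holomorphic connection.
The fibers are closures of $A$-orbits, and the typical fiber is a smooth
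equivariant compactification $\bar A$ of $A$.
\item $A$ contains a closed subgroup $C\simeq(\C^*)^l$ such that
$Y=G/C\Gamma$ is a compact parallelizable manifold and $X\to Y$ is a
principal $C$-bundle with a $G$-invariant flat holomorphic connection.
\item There is a connected complex Lie subgroup $H\subset G$ with
$\fg=\Lie(H)\oplus\Lie(C)$. It is transitive on $Y$ with discrete isotropy
group $\Lambda$, and $\Gamma=\{\lambda\rho(\lambda):\lambda\in\Lambda\}$ for
a homomorphism $\rho:\Lambda\to C$.
\end{enumerate}
\end{theorem}

The trivialization of $T(-\log D)$ is a logarithmic one-form with values in
$\fg$. Its residue along an irreducible component $\Delta$ of $D$ is a vector
$\xi_\Delta\in\fz$ (see \S\ref{sec-res}). Put
\[
r=\dim_\R\sum_\Delta\R\,\xi_\Delta .
\]

\begin{theorem}\label{thm2}
We have $r\ge l$, and the conclusion of \cite[Theorem~1]{W3} holds if and
only if $r=l$. More precisely:
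\begin{enumerate}
\item Let $r=l$. Then $C$ in theorem~\ref{thm1} can be chosen so that
$X\to Y$ extends to a $G$-equivariant, holomorphically locally trivial bundle
$\bar X\to Y$ with structure group $C$ and with a $G$-invariant flat
holomorphic connection. The fibers are closures of $C$-orbits, and the
typical fiber is a smooth equivariant compactification of $C$.
\item Conversely, let $C_1\simeq(\C^*)^m$ be a central complex Lie subgroup
of $G$. Suppose that $\bar X$ is a $G$-equivariant holomorphic bundle over a
compact parallelizable manifold $Y_1$, and that the fibers are
$m$-dimensional closures of $C_1$-orbits. Then $r=l=m$.
\item If $\bar A$ is K\"ahler, then $r=l$.
\end{enumerate}
\end{theorem}

Two examples show the limits of these statements. In both we use that a
holomorphic vector field on a connected compact parallelizable manifold has
constant coefficients in a global frame, and so is either zero or nowhere
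zero.

\begin{example}\label{ex-hopf}
Let $\alpha=e^{-2\pi}$, let $M$ be the Hopf surface
$(\C^2\setminus\{0\})/(z\sim\alpha z)$ and let $D_M=\{z_1z_2=0\}$. This pair
already appears in \cite{W2}. The fields $\xi_j=z_j\,\partial/\partial z_j$
trivialize $T(-\log D_M)$, and
\[
G=(\C^*)^2/\langle(\alpha,\alpha)\rangle\simeq\C^*\times E,
\qquad E=\C/\Z[i].
\]
Here $r=2$ and $l=1$. The failure of \cite[Theorem~1]{W3} can be seen
directly. Both $\xi_j$ have zeros, so the base of an equivariant fibration
over a compact parallelizable manifold is a point. The central subgroup
$(\C^*)^m$ would then be all of $G$. But $G$ contains an elliptic curve.
\end{example}

\begin{example}\label{ex-iwasawa}
One cannot repair that theorem by allowing a semi-torus and keeping the other
assertions. Let $I$ be the Iwasawa manifold, the quotient of the complex
Heisenberg group by its $\Z[i]$-points. Let $\fn$ be the Heisenberg algebra.
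A generator $\zeta$ of $[\fn,\fn]$ defines a free action of $E$ on $I$. Let
$t\in E$ act on $M$ by $z\mapsto e^{2\pi it}z$, and put
$\bar X=(I\times M)/E$ and $D=(I\times D_M)/E$ for the diagonal action. Then
$T(-\log D)$ is trivialized by
\[
\fg=(\fn\oplus\C\xi_1\oplus\C\xi_2)\big/\C\bigl(\zeta+2\pi i(\xi_1+\xi_2)\bigr).
\]
The fields $\xi_1,\xi_2$ span $\fz$. They have zeros, so they are vertical
for every equivariant fibration over a compact parallelizable manifold. Hence
the only possible central semi-torus is $A$. Since $0\ne[\fg,\fg]\subset\fz$,
no subalgebra of $\fg$ is complementary to $\fz$.

Now let $\omega$ be a holomorphic connection form on $X\to B$. For $v\in\fg$
the function $\omega(v)$ descends to $B$ and is constant. So the horizontal
bundle is spanned by a linear complement of $\fz$ in $\fg$. Flatness or
$G$-invariance would make this complement a subalgebra. Thus neither property
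can be added to theorem~\ref{thm1}(2). In particular, the $G$-invariance
listed in the summary \cite[\S3.1]{ABK} has to be omitted.
\end{example}

\section{Logarithmic forms}\label{sec-log}

If $D=\{z_1\cdots z_k=0\}$ in coordinates $z_1,\dots,z_n$, the bundle
$T(-\log D)$ has the frame
$z_1\partial_1,\dots,z_k\partial_k,\partial_{k+1},\dots,\partial_n$, where
$\partial_j=\partial/\partial z_j$. Its sections are the holomorphic vector
fields tangent to $D$, and $\Omega^1(\log D)$ is its dual.

\begin{fact}[Bochner--Montgomery \cite{BM}]
The automorphism group of a compact complex manifold is a complex Lie group
acting holomorphically. Its Lie algebra is the space of holomorphic vector
fields.
\end{fact}

Thus we identify $\fg$ with $H^0(\bar X,T(-\log D))$ by
$v(y)=\frac{d}{dt}\big|_{0}\exp(tv)y$. (This reverses the sign of the
bracket, which will not matter.) Since the bundle is trivial and $\bar X$ is
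compact and connected, evaluation $\fg\to T(-\log D)_p$ is bijective for all
$p$. So all $G$-orbits in the connected manifold $X$ are open,
$X=G/\Gamma$, and $\Gamma$ is discrete. A central element which fixes one
point of $X$ fixes all of $X$ and is the identity. Hence \emph{$A$ acts freely
on $X$}.

The inverse of evaluation is a $\fg$-valued logarithmic one-form $\theta$.
Its pull-back by the covering $G\to X$, $g\mapsto gx$, is the right-invariant
Maurer--Cartan form $dg\,g^{-1}$. Therefore
\begin{equation}\label{mc}
g^*\theta=\Ad(g)\,\theta\quad(g\in G),\qquad
d\theta=\tfrac12[\theta,\theta].
\end{equation}

\begin{fact}[{see \cite[Chapter~3]{S}}]
On a connected, simply connected complex manifold, every holomorphic
$\fg$-valued one-form $\eta$ with $d\eta=\frac12[\eta,\eta]$ equals
$du\,u^{-1}$ for a holomorphic map $u$ into $G$. This map is unique up to
right multiplication by a constant.
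\end{fact}

\section{Residues}\label{sec-res}

The residue of $\theta$ along a branch $\{z_j=0\}$ of $D$ is the restriction
of $\theta(z_j\partial_j)$ to that branch. It does not depend on the
coordinates. For an irreducible component $\Delta$ of $D$ we obtain a
holomorphic function on the normalization of $\Delta$, which is compact and
connected. So the residue is a constant $\xi_\Delta\in\fg$. The connected
group $G$ preserves $\Delta$, and taking residues in the first formula of
\eqref{mc} gives $\xi_\Delta=\Ad(g)\xi_\Delta$. Thus
\[
\xi_\Delta\in\fz .
\]
Let $R\subset A$ be the subgroup $\exp(\sum_\Delta\C\xi_\Delta)$.

Fix $p\in\bar X$ and a coordinate polydisc $U$ centered at $p$ in which
$D=\{z_1\cdots z_k=0\}$. Write $\xi_j$ for the residue along $\{z_j=0\}$.

\begin{proposition}\label{normal-form}
We have $\exp(2\pi i\xi_j)=1$, so that
$z^\xi=\exp(\sum_{j\le k}\xi_j\log z_j)$ is single-valued. There is a
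holomorphic map $u:U\to G$ such that
\begin{equation}\label{nf}
z=u(z)\,z^\xi\cdot x\qquad\text{for all }z\in U\setminus D .
\end{equation}
\end{proposition}

\begin{proof}
The form $\eta=\theta-\sum_j\xi_j\,dz_j/z_j$ is holomorphic on $U$. We have
$d\eta=d\theta$, and $[\eta,\eta]=[\theta,\theta]$ because the $\xi_j$ are
central. Hence $\eta=du\,u^{-1}$ for a holomorphic map $u:U\to G$.

On the universal covering of $U\setminus D$, lift the map into $X$ to a map
$s$ into $G$, so that $z=s\cdot x$. Both $s$ and
$u\exp(\sum\xi_j\log z_j)$ pull $dg\,g^{-1}$ back to $\theta$. So they differ
by a constant right factor. As the exponential is central, this factor can be
absorbed into $u$. This proves \eqref{nf} for every choice of the logarithms.
Comparing two choices, we see that $\exp(2\pi i\xi_j)\in A$ has a fixed point
in $X$. It is therefore the identity.
\end{proof}

\begin{corollary}\label{extend}
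Let $G$ act continuously on a manifold $Q$, with $R$ acting trivially. Then
every equivariant map $f:X\to Q$ extends to a continuous equivariant map
$\bar X\to Q$. If the action is holomorphic, so is the extension.
\end{corollary}

\begin{proof}
By \eqref{nf} we have $f(z)=u(z)f(x)$ on $U\setminus D$, and the right side is
defined on all of $U$. Since $X$ is dense, these local extensions glue to an
equivariant map.
\end{proof}

\section{The isotropy groups}

We keep the notation of prop.~\ref{normal-form}.

\begin{proposition}\label{isotropy}
The map $c\mapsto c^\xi$ is an isomorphism from $(\C^*)^k$ onto the isotropy
group $A_p$.
\end{proposition}

\begin{proof}
By the definitions of $\theta$ and of the residue, $\xi_j$ and
$z_j\partial_j$ have the same value in $T(-\log D)_p$. Hence $\xi_j$ vanishes
at $p$ as an ordinary vector field, and $c^\xi$ fixes $p$ and multiplies
$(dz_j)_p$ by $c_j$ for $j\le k$. So our map is an injection into $A_p$.

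It also follows that the $\xi_j$ are distinct. The $k$ branches therefore lie
on distinct components of $D$, and any $a\in A_p$ preserves each of them.
Thus $z_j(az)=c_j(z)z_j$ near $p$, with $c_j$ holomorphic and nonzero.
Applying \eqref{nf} to $z$ and to $az$ and cancelling the central factor
$z^\xi$, we get
\[
a\,u(z)x=c(z)^\xi\,u(az)x .
\]
Let $z$ tend to $p$. Then $a$ and $c(p)^\xi$ agree at the point $u(p)x\in X$,
so they are equal.
\end{proof}

\section{The center}

\begin{proposition}\label{closed}
The group $A\Gamma$ is closed in $G$ and is the direct product
$A\times\Gamma$ as a Lie group.
\end{proposition}

\begin{proof}
The normalizer $N$ of $\Gamma$ is closed and contains $A\Gamma$. Since
$\Gamma$ is discrete, $N^0$ centralizes $\Gamma$. So for $v\in\Lie(N)$ the
formula $gx\mapsto\Ad(g)v$ defines an equivariant map $X\to\fg$. By
cor.~\ref{extend} it extends holomorphically to $\bar X$. It is therefore
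constant, which means $v\in\fz$. Thus $N^0=A$, and $A\Gamma$ is an open, hence
closed, subgroup of $N$ with identity component $A$. Finally
$A\cap\Gamma=\{1\}$, because $A$ acts freely on $X$.
\end{proof}

Consequently $S\Gamma$ is closed for every closed subgroup $S\subset A$, and
\[
X\longrightarrow Y_S=G/S\Gamma
\]
is a principal $S$-bundle. If $S$ is complex, then $Y_S$ is the quotient of
the complex Lie group $G/S$ by a discrete subgroup, and $\fg/\Lie(S)$
trivializes its tangent bundle.

\begin{corollary}\label{compact}
If $S\subset A$ is a closed subgroup containing $R$, then $Y_S$ and $A/S$ are
compact. In particular $B=Y_A$ is compact.
\end{corollary}

\begin{proof}
By cor.~\ref{extend}, $Y_S$ is a continuous image of $\bar X$. It contains
$A/S\simeq A\Gamma/S\Gamma$ as a closed subset.
\end{proof}

We identify the group $A/K$ with the real vector space $V=\fz/\fk$ and write
$q:A\to V$ for the projection.

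\begin{proposition}\label{average}
We have $[\fg,\fg]\cap\fz\subset\fk$.
\end{proposition}

\begin{proof}
The compact parallelizable manifold $B$ has a holomorphic volume form. Each
$g\in G$ multiplies it by a constant, which has modulus one since the total
volume is preserved. So $B$ carries a smooth $G$-invariant probability
measure $\mu$.

Local trivializations of the principal $A$-bundle $X\to B$ and a partition of
unity on $B$ yield a smooth map $\phi:X\to V$ with
\[
\phi(ay)=q(a)+\phi(y)\qquad(a\in A,\ y\in X).
\]
For $v\in\fg$ let $v\phi$ be the derivative of $\phi$ along the real flow
$\exp(tv)$. Since $A$ is central, $v\phi$ is $A$-invariant, i.e., a function
on $B$. Define a real linear map
\[
\chi:\fg\to V,\qquad\chi(v)=\int_B v\phi\;d\mu .
\]
By invariance of $\mu$ we have $\int_B vf\,d\mu=0$ for every smooth function
$f$ on $B$. Therefore
\[
\chi([v,w])=\pm\int_B\bigl(v(w\phi)-w(v\phi)\bigr)\,d\mu=0 .
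\]
On the other hand, $\chi|_\fz$ is the projection $\fz\to V$, whose kernel is
$\fk$.
\end{proof}

\begin{proposition}\label{torus}
We have $r\ge l$. There is a closed complex subgroup $C\simeq(\C^*)^l$ of $A$
such that $A/C$ is compact and $[\fg,\fg]\cap\Lie(C)=0$. If $r=l$, we can
take $C=R$.
\end{proposition}

\begin{proof}
Each $\exp(i\R\xi_\Delta)$ is compact by prop.~\ref{normal-form}, so
$i\xi_\Delta\in\fk$. Let $W\subset V$ be the real span of the images of the
$\xi_\Delta$. The closed subgroup $q^{-1}(W)$ contains $R$, so $V/W$ is
compact by cor.~\ref{compact}. Hence $W=V$ and $r\ge l$.

Choose $l$ residues whose images form a basis of $V$, and let $\fa$ be their
real span. Then
\[
\fz=\fk\oplus\fa,\qquad i\fa\subset\fk .
\]
Put $\fc=i\fa\oplus\fa$ and $C=\exp\fc$. Inside $A=K\times\exp\fa$ we have
$C=\exp(i\fa)\times\exp\fa$, and $\exp(i\fa)$ is compact. So $C$ is closed and
$A/C$ is compact. The kernel of $\exp|_\fc$ is a lattice in $i\fa$. A basis of
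this lattice is a complex basis of $\fc$, whence $C\simeq(\C^*)^l$.

By prop.~\ref{average}, the complex subspace $[\fg,\fg]\cap\fc$ lies in
$\fk\cap\fc=i\fa$. It is zero, because $\fa\cap i\fa=0$. Finally, if $r=l$,
then $\fa$ contains all the residues and $C=R$.
\end{proof}

\section{Proofs of the theorems}

Both theorems use the following routine lemma.

\begin{lemma}\label{bundle}
Let $S\subset A$ be a closed connected complex subgroup with Lie algebra
$\fs$.
\begin{enumerate}
\item If $R\subset S$, then $X\to Y_S$ extends to a $G$-equivariant,
holomorphically locally trivial bundle $\pi:\bar X\to Y_S$ with structure
group $S$. The fibers are closures of $S$-orbits, and the typical fiber is a
smooth equivariant compactification of $S$.
\item Every complex linear complement $\fh$ of $\fs$ in $\fg$ defines a
holomorphic connection on $X\to Y_S$, and on $\pi$ if $R\subset S$. If $\fh$
is an ideal, this connection is flat and $G$-invariant.
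\end{enumerate}
\end{lemma}

\begin{proof}
(1) The extension $\pi$ exists by cor.~\ref{extend}. It is a submersion, since
it is equivariant and $Y_S$ is homogeneous. Let $F$ be the fiber through $x$.
It is a compact manifold with $F\cap X=Sx\simeq S$. A holomorphic section
$\sigma$ of $G\to Y_S$ over an open set $O$ gives a trivialization
\[
O\times F\to\pi^{-1}(O),\qquad(y,f)\mapsto\sigma(y)f .
\]
It maps $O\times Sx$ onto the dense subset $X\cap\pi^{-1}(O)$, so $Sx$ is dense
in $F$. The transition functions take values in $S\Gamma=S\times\Gamma$. The
group $\Gamma$ fixes $Sx$ pointwise and thus acts trivially on $F$. So the
structure group is $S$.

(2) A basis of $\fh$ consists of $S$-invariant vector fields which project to
a frame on $Y_S$. They span the horizontal bundle of a connection. If $\fh$ is
an ideal, it is stable under brackets and under $\Ad(G)$, so this bundle is
integrable and $G$-invariant.
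\end{proof}

\begin{proof}[Proof of theorem~\ref{thm1}]
Transitivity and discreteness were shown in \S\ref{sec-log}. Take $C$ as in
prop.~\ref{torus}. Then $A/C$ is a compact complex torus, so $A$ is a
semi-torus. With prop.~\ref{isotropy} this gives (1). Assertion (2) is
cor.~\ref{compact} and lemma~\ref{bundle} for $S=A$.

The parallelizable manifold $Y=Y_C$ is compact, being a bundle over $B$ with
fiber $A/C$. Since $[\fg,\fg]\cap\fc=0$, there is a complex linear complement
$\fh$ of $\fc$ which contains $[\fg,\fg]$. It is an ideal, and
lemma~\ref{bundle}(2) gives (3).

Let $H$ be the connected Lie subgroup with Lie algebra $\fh$. Then $G=HC$, so
$H$ is transitive on $Y$. As $\dim H=\dim Y$, the isotropy group
$\Lambda=H\cap C\Gamma$ is discrete in $H$. For
$\lambda\in\Lambda\subset C\times\Gamma$ let $\rho(\lambda)$ be the inverse of
the $C$-component of $\lambda$. Then $\rho$ is a homomorphism and
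$\lambda\rho(\lambda)\in\Gamma$. Conversely, write $\gamma\in\Gamma$ as $hc$
with $h\in H$ and $c\in C$. Then $h=c^{-1}\gamma$ lies in $\Lambda$ and
$\rho(h)=c$. This proves (4).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm2}]
The inequality $r\ge l$ is part of prop.~\ref{torus}.

(1) If $r=l$, then $C=R$. Apply lemma~\ref{bundle} to $S=C$ and the ideal
$\fh$ of the preceding proof. Together with theorem~\ref{thm1} this yields
every assertion of \cite[Theorem~1]{W3}.

(2) Let $F$ be the fiber through $x$. The group $C_1$ acts freely on the
connected $m$-dimensional manifold $F\cap X$, so $F\cap X=C_1x$. Hence
$C_1=\{a\in A:ax\in F\}$ is closed in $A$. Its closed subgroup $(\R_{>0})^m$
meets $K$ trivially and so injects into $V$. Thus $m\le l$.

Each $\xi_\Delta$ vanishes on $\Delta$ (prop.~\ref{isotropy}). The induced
vector field on $Y_1$ has a zero and so vanishes identically. Thus
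$\xi_\Delta$ is tangent to $C_1x$ at $x$, which means
$\xi_\Delta\in\Lie(C_1)$. By prop.~\ref{normal-form} all $2\pi i\xi_\Delta$
lie in the kernel of $\exp:\Lie(C_1)\to C_1$, a group of rank $m$. Therefore
$r\le m\le l\le r$.

(3) We use the standard argument that torus orbits are isotropic. Choose a
$K$-invariant K\"ahler form $\kappa$ on the fiber $\bar A$ by averaging. For
$v,w\in\fk$ the function $\kappa(v,w)$ is constant by Cartan's formula, since
$v$ and $w$ commute and preserve $\kappa$. Each component $\Delta$ is
$G$-stable and hence meets $\bar A$, so $i\xi_\Delta\in\fk$ has a zero on
$\bar A$. Thus $\kappa(i\xi_\Delta,w)=0$ for all $w\in\fk$. If $w\in\fk$ is a
real combination of residues, we get $\kappa(iw,w)=0$ and so $w=0$. Hence the
real span of the residues injects into $V$, and $r\le l$.
\end{proof}

\end{document}
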